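\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RA}[1]{K\langle\!\langle #1\rangle\!\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\surf}{(\Sigma,\mathbb{M})}

\title[Potentials for closed surfaces with one or two punctures]
{Non-degenerate potentials for closed surfaces with one or two punctures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geuenich, Labardini-Fragoso and Miranda-Olvera proved that, up to weak
right-equivalence, the quiver of a triangulated closed surface of positive genus
carries infinitely many non-degenerate potentials if there is one puncture, and
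exactly one if there are two. We give a short proof of both statements from the
foundations of quivers with potential. One mutation computation serves both
cases. For two punctures, a change of variables that fixes every triangle of the
potential reduces the normalization to a single induction on the length of cycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To study a cluster algebra through the representation theory of
Derksen-Weyman-Zelevinsky \cite{DWZ}, one has to choose a non-degenerate potential
on its quiver, and it is natural to ask how many choices there are. For quivers of
triangulated surfaces the answer also matters in geometry. Uniqueness of the
potential enters the work of Bridgeland-Smith \cite{BS} on stability conditions and
that of Smith \cite{Smith} on Fukaya categories.

For closed surfaces of positive genus, Geiss-Labardini-Schr\"oer \cite{GLS} proved
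uniqueness when there are at least three punctures. The remaining cases are the
subject of the main theorem of Geuenich, Labardini-Fragoso and Miranda-Olvera
\cite{GLM}, which we prove anew.

\begin{thm}\label{thm:main}
Let $Q$ be the quiver of any triangulation of a punctured closed surface of
positive genus, and let $K$ be the ground field.
\begin{enumerate}
\item If there is one puncture, then the non-degenerate potentials on $Q$ fall into
infinitely many weak right-equivalence classes.
\item If there are two punctures and $K$ is algebraically closed, then they form
exactly one weak right-equivalence class.
\end{enumerate}
\end{thm}

Part (1) is stated in \cite{GLM} in characteristic zero; we do not need this
restriction. Both parts will rest on the following fact. Given a power series
$P_r\in XK[[X]]$ for each puncture $r$, let $S(\tau,P)$ be the sum of the
$3$-cycles of the triangles of $\tau$ and the series $P_r(G_r)$, where $G_r$ is
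the cycle around $r$.

\begin{thm}\label{thm:flip}
Let $\tau$ and $\sigma$ be triangulations of a closed surface, both having valency
at least $3$ at every puncture. If $\sigma$ is obtained from $\tau$ by flipping
the arc $k$, then $\mu_k(Q(\tau),S(\tau,P))$ is right-equivalent to
$(Q(\sigma),S(\sigma,P))$ for every $P$.
\end{thm}

For linear $P_r$ this is due to Labardini-Fragoso \cite{Lab}, and for one puncture
and a monomial $P$ it is \cite[Theorem 3.1]{GLM}. Our proof uses the same kind of
substitutions, but does not need their coefficients. Part (1) of
Theorem~\ref{thm:main} appears already in Ladkani's survey
\cite[Corollary 9.20]{Lad2}, and we claim no novelty for its statement over any
field. We separate the potentials by one linear relation in a truncated Jacobian
algebra, so we need neither a basis of the Jacobian algebra nor its
finite-dimensionality.

The main simplification concerns part (2). From \cite{GLM} we take the
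triangulation of Example~\ref{ex:wheel}, the idea of flipping its loops, and the
general plan of removing cycles by substitutions, which goes back to \cite{GLS}.
In \cite{GLM}, a higher power of $G_r$ is removed by a substitution $a\mapsto au$.
This disturbs a triangle and creates a shorter cycle. That cycle has to be
lengthened step by step and then absorbed by a limit process, and all of this is
repeated inside a second limit process
\cite[Lemmas 2.5, 2.7 and 4.3, Proposition 2.6, Corollary 2.8]{GLM}. We use instead
\[
a\mapsto au,\qquad b\mapsto u^{-1}b,
\]
where $ab$ is a path inside a triangle. The triangle is then fixed exactly, no
shorter cycle is created, and one induction suffices. Moreover,
Theorem~\ref{thm:flip} replaces the computation of a $2\gamma$-fold mutation
($\gamma$ the genus) in \cite[Proposition 4.4]{GLM}. The only results we use without
proof are the general facts from \cite{DWZ,FST} stated in
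Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} also contains the proof of Theorem~\ref{thm:flip}. The two
parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:one}
and~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

Let $Q$ be a finite quiver without loops, $\RA{Q}$ its complete path algebra over a
field $K$, and $\m$ the arrow ideal. Paths are composed from right to left. A
\emph{potential} is a possibly infinite linear combination of cycles, and we always
identify a cycle in a potential with its rotations. A cycle \emph{appears} in a
potential if its coefficient is non-zero.

All homomorphisms fix the vertex idempotents. We specify them on arrows, and arrows
that are not mentioned are fixed. An endomorphism is invertible if it is invertible
on $\m/\m^2$ \cite[Proposition 2.4]{DWZ}. We say that $\varphi$ has \emph{depth at
least} $\ell\geq1$ if $\varphi(a)-a\in\m^{\ell+1}$ for all arrows $a$. Such a
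$\varphi$ is an automorphism, and $\varphi(v)-v\in\m^{j+\ell}$ for $v\in\m^j$.
Hence, if the depths of $\varphi_1,\varphi_2,\ldots$ are positive and tend to
infinity, then $\varphi_j\cdots\varphi_1$ converges to an automorphism.

Potentials $S,S'$ are \emph{right-equivalent} if $\varphi(S)=S'$ for some isomorphism
$\varphi$, and \emph{weakly right-equivalent} if $\varphi(S)=\lambda S'$ for some
isomorphism $\varphi$ and some $\lambda\in K^\times$. The \emph{Jacobian ideal}
$J(S)$ is the closed ideal generated by the cyclic derivatives $\partial_aS$. It
satisfies $\varphi(J(S))=J(\varphi(S))$ \cite[Proposition 3.7]{DWZ}.

Suppose that $Q$ is $2$-acyclic. The \emph{premutation} of the quiver with potential
(QP) $(Q,S)$ at a vertex $k$ adds an arrow $[bc]$ for each path $bc$ with middle
vertex $k$, and replaces each arrow $a$ at $k$ by an opposite arrow $a^*$. Its
potential is
\[
\widetilde S=[S]+\sum_{bc}c^*b^*[bc],
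\]
where $[S]$ arises from $S$ by writing $[bc]$ for each such $bc$. We need the
following facts from \cite{DWZ}.
\begin{itemize}
\item Every QP is right-equivalent to the direct sum of a \emph{reduced} QP, whose
potential lies in $\m^3$, and a \emph{trivial} QP, whose potential is a sum of
$2$-cycles using each of its arrows once. The summands are unique up to
right-equivalence (Theorem 4.6). The \emph{mutation} $\mu_k(Q,S)$ is the reduced
part of the premutation.
\item Mutation is well defined and involutive on right-equivalence classes
(Theorems 5.2 and 5.7). If the quiver of $\mu_k(Q,S)$ is $2$-acyclic, it is the usual
quiver mutation of $Q$ (Proposition 7.1).
\item A potential is \emph{non-degenerate} if all its iterated mutations have
$2$-acyclic quivers. If $K$ is uncountable, every $2$-acyclic quiver has a
non-degenerate potential (Corollary 7.4).
\end{itemize}
The next two observations are from \cite{GLS}. We include proofs, valid over any field.

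\begin{lemma}\label{lem:transfer}
Non-degeneracy is invariant under weak right-equivalence. The number of weak
right-equivalence classes of non-degenerate potentials on a $2$-acyclic quiver is
invariant under quiver mutation.
\end{lemma}

\begin{proof}
Multiplying the arrows $b^*$ that end at $k$ by $\lambda$ turns the premutation of
$\lambda S$ into $\lambda\widetilde S$. So mutation commutes with non-zero scalars,
up to right-equivalence. Both claims follow, since mutation is an involution.
\end{proof}

\begin{lemma}\label{lem:three}
Let $abc$ be a $3$-cycle in a $2$-acyclic quiver, and suppose that no other arrow joins
two of its vertices. Then $abc$ appears in every non-degenerate potential $S$.
\end{lemma}

\begin{proof}
Premutate at the middle vertex of $bc$. The only arrows joining the other two
vertices are now $a$ and $[bc]$, so an automorphism can only rescale these two arrows
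modulo $\m^2$. If $abc$ does not appear in $S$, then $a[bc]$ does not appear in
$\widetilde S$, nor in any potential right-equivalent to $\widetilde S$. This
$2$-cycle therefore survives in the reduced part.
\end{proof}

From now on $\surf$ is a connected, closed, oriented surface with a finite non-empty
set $\mathbb M$ of punctures. Fomin-Shapiro-Thurston attach a $2$-acyclic quiver
$Q(\tau)$ to each ideal triangulation $\tau$. Any two ideal triangulations are
connected by flips, and flips induce quiver mutations
\cite[Propositions 3.8 and 4.8]{FST}. The quiver of a tagged triangulation is by
definition that of an ideal one, so we consider only ideal triangulations.

The \emph{valency} $m_r$ of a puncture $r$ is the number of corners of triangles at
$r$. Call $\tau$ \emph{admissible} if all valencies are at least $3$. Then no
triangle is self-folded, every arc can be flipped, and $Q(\tau)$ is described as
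follows. Its vertices are the arcs. It has one arrow for each corner of each
triangle, joining the two sides of that corner in the direction given by the
orientation. The three arrows of a triangle form a cycle, which we also call a
\emph{triangle}. The arrows at a puncture $r$ form a cycle $G_r=G_r(\tau)$ of length
$m_r$ without repeated arrows. Let $T=T(\tau)$ be the sum of all triangles. The
potential of Theorem~\ref{thm:flip} is
\[
S(\tau,P)=T(\tau)+\sum_{r\in\mathbb M}P_r(G_r(\tau)).
\]

Exactly two arrows start where a given arrow $a$ ends. In the notation of Ladkani
\cite{Lad1}, they are the next arrow $f(a)$ in the triangle of $a$ and the next arrow
$g(a)$ around the puncture of $a$. Call a path $f(a)a$ a \emph{turn}. Since $f^3$ is
the identity, the turns are also the paths $f^2(a)f(a)=\partial_aT$. A cycle that is
not a power of some $G_r$ contains a turn, after rotation if necessary.

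\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15,font=\small,
  ar/.style={->,thick,shorten >=4pt,shorten <=4pt}]
\draw[gray] (-2,0)--(0,2)--(2,0)--(0,-2)--cycle;
\draw[gray] (-2,0)--(2,0);
\draw[ar] (0,0)--node[left]{$b_1$}(-1,1);
\draw[ar] (-1,1)--node[above]{$a_1$}(1,1);
\draw[ar] (1,1)--node[right]{$c_1$}(0,0);
\draw[ar] (0,0)--node[right]{$b_2$}(1,-1);
\draw[ar] (1,-1)--node[below]{$a_2$}(-1,-1);
\draw[ar] (-1,-1)--node[left]{$c_2$}(0,0);
\begin{scope}[xshift=5.5cm]
\draw[gray] (-2,0)--(0,2)--(2,0)--(0,-2)--cycle;
\draw[gray] (0,-2)--(0,2);
\draw[ar] (-1,1)--node[above]{$\ b_1^*$}(0,0);
\draw[ar] (0,0)--node[above]{$c_1^*\ $}(1,1);
\draw[ar] (1,1)--node[right=-2pt]{$[b_2c_1]$}(1,-1);
\draw[ar] (1,-1)--node[below]{$b_2^*\ $}(0,0);
\draw[ar] (0,0)--node[below]{$\ c_2^*$}(-1,-1);
\draw[ar] (-1,-1)--node[left=-2pt]{$[b_1c_2]$}(-1,1);
\end{scope}
\end{tikzpicture}
\caption{The diagonal $k$ in $\tau$ and its flip in $\sigma$. Outer sides may be identified.}
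\label{fig:flip}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
Let $a_ib_ic_i$, $i=1,2$, be the triangles with side $k$, as in
Figure~\ref{fig:flip}. Deleting the four arrows $a_i$ and $[b_ic_i]$ from the
premutated quiver leaves $Q(\sigma)$, whose two new triangles are
$c_1^*b_2^*[b_2c_1]$ and $c_2^*b_1^*[b_1c_2]$. The cycles $G_r(\tau)$ pass through $k$
only along $b_2c_1$ and $b_1c_2$. The flip merges each of these pairs of corners and
splits each corner $a_i$ in two. Thus $G_r(\sigma)$ is obtained from $[G_r(\tau)]$ by
replacing $a_i$ with $c_i^*b_i^*$.

Put $W=\sum_rP_r(G_r(\tau))$. The premutation of $S(\tau,P)$ is
\[
\sum_{i=1}^2(a_i+c_i^*b_i^*)[b_ic_i]+T(\sigma)+[W],
\]
and $[W]$ involves neither the arrows $[b_ic_i]$ nor any starred arrow. Apply the
automorphism
\[
b_1^*\mapsto-b_1^*,\qquad c_2^*\mapsto-c_2^*,\qquad a_i\mapsto a_i+c_i^*b_i^*\quad(i=1,2).
\]
It fixes $T(\sigma)$ and sends $a_i+c_i^*b_i^*$ to $a_i$. In the image of $[W]$, the
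terms free of $a_1$ and $a_2$ add up to $\sum_rP_r(G_r(\sigma))$. The other terms can
be rotated so that their sum is $a_1u_1+a_2u_2$, where $u_1,u_2\in\m$ involve neither
$[b_1c_1]$ nor $[b_2c_2]$. We obtain
\[
\sum_{i=1}^2a_i([b_ic_i]+u_i)+S(\sigma,P).
\]
The substitution $[b_ic_i]\mapsto[b_ic_i]-u_i$ fixes $u_1,u_2$, so it is invertible. It
yields $\sum_ia_i[b_ic_i]+S(\sigma,P)$, whose reduced part is
$(Q(\sigma),S(\sigma,P))$.
\end{proof}

\section{Once-punctured surfaces}\label{sec:one}

Let $\surf$ have genus $\gamma\geq1$ and one puncture $p$. Every triangulation has
$6\gamma-3$ arcs, so $p$ has valency $m=12\gamma-6\geq6$ and every triangulation is
admissible. By Theorem~\ref{thm:flip}, all iterated mutations of $S(\tau,P)$ live on
quivers of triangulations, which are $2$-acyclic. In particular, the potentials
\[
S_n=T+G_p^n\qquad(n\geq1)
\]
on $Q(\tau)$ are non-degenerate. Infinitely many positive integers are non-zero in
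$K$, so the next proposition proves part (1) of Theorem~\ref{thm:main}.

\begin{prop}
If $n<N$ and $n\neq0$ in $K$, then $S_n$ and $S_N$ are not weakly right-equivalent.
\end{prop}

\begin{proof}
Put $d=nm+1$. The dimension of $\Lambda(S)=\RA{Q(\tau)}/(J(S)+\m^d)$ depends only on
the weak right-equivalence class of $S$. Let $\mathcal B$ be the set of paths of
length less than $d$ that contain no turn. The cyclic derivatives of $G_p^N$ have
length $Nm-1\geq d$. So $\Lambda(S_N)$ is the quotient by the turns and $\m^d$, and
$\mathcal B$ is a basis of it.

For an arrow $a$, let $C_a$ be the rotation of $G_p$ whose rightmost arrow is $a$, and
write $C_a^n=w_aa$. Then $aw_a=C_{g(a)}^n$ and
\[
\partial_aS_n=f^2(a)f(a)+nw_a .
\]
Since $w_a$ has length $nm-1>2$, a path containing a turn is equal in $\Lambda(S_n)$ to a
multiple of a longer path. Hence $\mathcal B$ spans $\Lambda(S_n)$. But for $a=f(b)$
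we have
\[
(\partial_aS_n)\,a-b\,(\partial_bS_n)=n\,\bigl(C_{f(b)}^n-C_{g(b)}^n\bigr).
\]
As $f(b)\neq g(b)$, this is a non-trivial linear relation between two elements of
$\mathcal B$. Therefore $\dim\Lambda(S_n)<\dim\Lambda(S_N)$.
\end{proof}

\section{Twice-punctured surfaces}\label{sec:two}

Let $\surf$ have genus $\gamma\geq1$ and punctures $p,q$. By
Lemma~\ref{lem:transfer}, it is enough to prove part (2) of Theorem~\ref{thm:main}
for one triangulation. We use the following one, from \cite[Example 4.2]{GLM}.

\begin{ex}\label{ex:wheel}
Glue $\Sigma$ from a $4\gamma$-gon by the usual pattern of $\gamma$ commutators, with
all vertices at $p$ and the centre at $q$. Let $\tau$ consist of the $2\gamma$ loops
at $p$ formed by the sides and the $4\gamma$ spokes from the centre to the vertices.
Each triangle has one corner at $q$ and two at $p$, so
\[
m_q=4\gamma,\qquad m_p=8\gamma.
\]
Adjacent sides of the polygon are never glued to each other. Hence two triangles share
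at most one arc, and $Q(\tau)$ has no multiple arrows. It follows that a $3$-cycle
containing a turn is a triangle. As $m_p,m_q\geq4$, the triangles are the only cycles
of length less than $4$.
\end{ex}

\begin{lemma}[Normal form]\label{lem:normal}
Every non-degenerate potential $S$ on $Q(\tau)$ is right-equivalent to some
$S(\tau,P)$ in which each of $P_p,P_q$ lies in $KX$ or in $X^2K[[X]]$.
\end{lemma}

\begin{proof}
All triangles appear in $S$ by Lemma~\ref{lem:three}. After rescaling one arrow in
each, we have $S\equiv T$ modulo $\m^4$. Call a cycle \emph{unwanted} if, up to rotation,
\begin{enumerate}
\item[(i)] it is $G_r^{n+1}$, where $n\geq1$ and $G_r$ appears in $S$, or
\item[(ii)] it has length at least $4$ and contains a turn.
\end{enumerate}
If no unwanted cycle appears, $S$ has the required form. Suppose that $d\geq4$ and
that no unwanted cycle of length less than $d$ appears in $S$. We shall remove those
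of length $d$, without changing $S$ modulo $\m^d$, by automorphisms of depth at least
$d/4$. Doing so for $d=4,5,\ldots$ and passing to the limit proves the lemma.

\emph{Step 1: cycles of type} (i). Suppose that $d=(n+1)m_r$ with $n\geq1$. Let
$x\neq0$ and $y$ be the coefficients of $G_r$ and $G_r^{n+1}$ in $S$. Every triangle
has two corners at $p$ and one at $q$, so there is a turn $ab$ with $a$ in $G_r$ and
$b$ in $G_p$. Let $i$ be its middle vertex, and let $C$ be the rotation of $G_r$ whose
rightmost arrow is $a$. The element $u=e_i-(y/x)C^n$ is a unit of
$e_i\RA{Q(\tau)}e_i$. Define
\[
\psi(a)=au,\qquad \psi(b)=u^{-1}b .
\]
Then $\psi(ab)=ab$, so $\psi(T)=T$.

The depth of $\psi$ is at least $nm_r=d-m_r\geq d/2$. Thus, modulo $\m^{d+1}$, it
fixes every cycle of length greater than $m_r$. By the induction hypothesis, the
cycles of length at most $m_r$ in $S-T$ are powers of $G_p$ or $G_q$. Since $m_p>m_q$,
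the only one of them containing $a$ or $b$ is $G_r$. Consequently
\[
\psi(S)\equiv S+x(\psi(C)-C)\equiv S-yG_r^{n+1}+yD\pmod{\m^{d+1}}.
\]
Here $D=0$ if $r=q$. If $r=p$, then $D$ is the cycle of length $d$ obtained from $C$
by replacing $b$ with $C^nb$. This cycle contains the turn $ab$, so it is of type (ii).
Applying this step once for each puncture to which it applies, we remove all cycles
of type (i) and length $d$.

\emph{Step 2: cycles of type} (ii). After rotation, the terms of type (ii) and length
$d$ add up to $\sum_af^2(a)f(a)w_a$, where $w_a$ is a combination of paths of length
$d-2$ parallel to $a$. Define $\varphi(a)=a-w_a$ for all arrows $a$. The depth of
$\varphi$ is at least $d-3\geq d/4$. Modulo $\m^{d+1}$, it therefore fixes
$S-T\in\m^4$. The terms of $\varphi(T)$ with two or more factors $w_a$ have length at
least $2d-3>d$. Hence
\[
\varphi(S)\equiv S-\sum_af^2(a)f(a)w_a\pmod{\m^{d+1}},
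\]
and no unwanted cycle of length $d$ remains.
\end{proof}

\begin{prop}\label{prop:linear}
If $S(\tau,P)$ is non-degenerate, then $P_p$ and $P_q$ have non-zero linear terms.
\end{prop}

\begin{proof}
Let $\{r,s\}=\{p,q\}$. We first reach a triangulation in which $r$ has valency
$4\gamma$ and no arc is a loop at $r$. For $r=q$, take $\tau$ itself. For $r=p$, flip
the $2\gamma$ loops of $\tau$ one after another. They are the diagonals of
quadrilaterals with disjoint interiors, whose other two vertices are at $q$. So each
flip replaces a loop at $p$ by a loop at $q$, and both valencies stay at least $4\gamma$.

When there is no loop at $r$, every triangle has at most one corner at $r$. Flipping
an arc at $r$ then replaces it by a loop at $s$, which lowers $m_r$ by one and raises
$m_s$ by one. After $4\gamma-3$ such flips we arrive at a triangulation $\sigma$ with
$m_r=3$ and no loop at $r$. All triangulations along the way are admissible, so
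$S(\sigma,P)$ is non-degenerate by Theorem~\ref{thm:flip}.

If two of the three arcs at $r$ are sides of a common triangle, they meet at its
unique corner at $r$. Hence the arrows of the $3$-cycle $G_r(\sigma)$ are the only
arrows between these arcs. By Lemma~\ref{lem:three}, this cycle appears in
$S(\sigma,P)$. Its coefficient is the linear coefficient of $P_r$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Put $S_0=T+G_p+G_q$, and let $S$ be a non-degenerate potential on $Q(\tau)$. By
Lemma~\ref{lem:normal} and Proposition~\ref{prop:linear}, we may assume that
$S=T+xG_p+yG_q$ with $xy\neq0$. As $K$ is algebraically closed, there is $\lambda\in K$
with $\lambda^{12\gamma-6}xy=1$. Multiplying every arrow by $\lambda$ turns $S$ into
\[
\lambda^3(T+x'G_p+y'G_q),\qquad
x'=\lambda^{8\gamma-3}x,\quad y'=\lambda^{4\gamma-3}y,\quad x'y'=1.
\]
In one triangle, multiply the arrow at $q$ by $x'$ and one of the arrows at $p$ by
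$y'$. The result is $\lambda^3S_0$. So every non-degenerate potential is weakly
right-equivalent to $S_0$.

It remains to see that $S_0$ is non-degenerate. Choose an uncountable algebraically
closed field $L\supseteq K$. Over $L$ a non-degenerate potential exists, and we have
just shown that it is weakly right-equivalent to $S_0$. By Lemma~\ref{lem:transfer},
$S_0$ is non-degenerate over $L$. Premutation commutes with extension of scalars, and
a splitting into reduced and trivial parts over $K$ is also one over $L$. The
iterated mutations of $S_0$ therefore have the same quivers over $K$ as over $L$, and
these are $2$-acyclic.
\end{proof}

\end{document}
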